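\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\def\dFl{\mathsf{dFl}}
\def\Out{\mathsf{Out}}
\def\In{\mathsf{In}}
\def\st{\mathsf{st}}
\def\lk{\mathsf{lk}}
\def\Sq{\mathrm{Sq}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\RP{\mathbb{R}P}
\def\CP{\mathbb{C}P}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The homotopy types of tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which homotopy types occur as directed flag complexes of
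tournaments. We prove that every such complex is a suspension up to
homotopy, and that the double suspension of every finite complex occurs.
Among $n$-connected finite complexes of dimension at most $3n-1$, where
$n\geq 2$, exactly the suspensions occur. Some bound on the dimension is
necessary: the cohomology of a tournament satisfies additional relations
among Steenrod squares, which exclude $\Sigma\RP^{16}$.
\end{abstract}

\maketitle

\tableofcontents

\section*{\bf Introduction}

The transitive subtournaments of a tournament $T$ are the faces of a
simplicial complex $\dFl(T)$, called the \emph{directed flag complex}, or
the \emph{acyclic complex}, of $T$. Its topology was studied by Burzio and
Demaria \cite{BD87}, who described the tournaments for which it is not
simply connected. Later, directed flag complexes of arbitrary digraphs
became a tool in the analysis of neural networks \cite{Rei17}, and this
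renewed the interest in tournaments \cite{GLS21,Gov20}.

Every finite complex is, after barycentric subdivision, the directed flag
complex of a digraph. This argument is not available for tournaments. Any
two vertices have to be joined, so a tournament built to contain some
prescribed simplices is forced to contain many others. The known results
suggest that few homotopy types survive. Deniz \cite{Den15} showed that
$\dFl(T)$ is a wedge of spheres when $T$ is trisectionable; see also
\cite{Den21}. Govc \cite{Gov20} proved that $\pi_1(\dFl(T))$ is always
free, and he computed the homotopy types of the tournaments in McKay's
collection. Most of them are wedges of spheres, but other Moore spaces
appear as well. These results leave open the \emph{realization problem}:
which homotopy types are of the form $\dFl(T)$?

We solve this problem stably and rationally, and we solve it exactly for
complexes whose dimension is less than three times their connectivity. Let
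us call a space a \emph{tournament type} if it is homotopy equivalent to
$\dFl(T)$ for a finite tournament $T$.

\begin{theorem*}[Th. \ref{th:main}]
Let $Y$ be a finite CW complex.
\begin{enumerate}
\item If $Y$ is a tournament type, then $Y$ is homotopy equivalent to a
suspension.
\item The double suspension $\Sigma^2Y$ is always a tournament type.
\item If $Y$ is $n$-connected and $\dim Y\leq 3n-1$, where $n\geq 2$, then
$Y$ is a tournament type if and only if it is homotopy equivalent to a
suspension.
\end{enumerate}
Moreover, for every $n\geq 1$ there is an $n$-connected finite suspension
that is not a homotopy retract of any tournament type. For $n=1$ one can
take $\Sigma\RP^{16}$.
\end{theorem*}

Thus, among connected finite complexes, there are strict inclusions
\[
\{\text{double suspensions}\}\subsetneq\{\text{tournament types}\}
\subsetneq\{\text{suspensions}\}.
\]
All cup products of positive-degree classes vanish in $\dFl(T)$, and the
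simply connected tournament types are, rationally, exactly the finite
wedges of spheres of dimension at least $2$. On the other hand, every
finite stable homotopy type occurs up to a shift. We do not obtain an exact
list of tournament types outside the range in (3).

The closest earlier results concern independence complexes of graphs. Nagel
and Reiner \cite{NR09} realized all finite suspensions by bipartite graphs,
and Barmak \cite{Bar13} proved that independence complexes of triangle-free
graphs are suspensions. Those theorems do not apply here, because the
minimal non-faces of $\dFl(T)$ have three vertices. We do, however, borrow
two devices from that setting: decomposing a complex around one vertex, and
encoding a complex by its vertex--facet incidences.

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:desuspension},
we attach to each vertex of $T$ an explicit space $X$ with
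$\dFl(T)\simeq\Sigma X$.

In Section \ref{sec:realization}, we show that the suspended mapping cone
of any map from a finite complex to a tournament type is again a tournament
type. We also prove a version of stable realization for regular
tournaments.

In Section \ref{sec:obstruction}, we show that cohomology of $\dFl(T)$ in a
low degree forces $T$ to have a small absorbing set, and that such a set
bounds the cup powers in $X$. This gives the relations among Steenrod
squares.

Section \ref{sec:main} assembles the proof of the main theorem. A classical
lemma on complexes of small dimension is proved in the Appendix.

\section{\bf Directed flag complexes of tournaments}
\label{sec:prelim}

This section contains the basic definitions and one operation on
tournaments that preserves the homotopy type.

\subsection{Transitive sets}

\begin{definition}[Tournaments]
A \emph{tournament} $T$ is a finite non-empty set of vertices with exactly
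one arrow, $x\to y$ or $y\to x$, between any two distinct vertices. We
regard non-empty subsets of $T$ as tournaments, and we put
\begin{equation}
\Out(x)=\{y\mid x\to y\},\qquad \In(x)=\{y\mid y\to x\}.
\end{equation}
The tournament is \emph{regular} if $|\Out(x)|=|\In(x)|$ for all $x$. For
subsets $\alpha,\beta\subseteq T$ we write $\alpha\Rightarrow\beta$ if
$a\to b$ for all $a\in\alpha$ and $b\in\beta$.
\end{definition}

\begin{definition}[Directed flag complex]
A subset of $T$ is \emph{transitive} if it contains no cyclic triangle
$x\to y\to z\to x$. Equivalently, the arrows order it linearly; we say that
$x$ is \emph{earlier} than $y$ if $x\to y$. For $S\subseteq T$, the
simplicial complex of transitive subsets of $S$ is denoted by $\dFl(S)$. We
identify it with its geometric realization, whose points are the
probability vectors on $S$ with transitive support.
\end{definition}

\begin{remark}[Joins]
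\label{rem:join}
If $S\Rightarrow S'$, then no cyclic triangle in $S\cup S'$ meets both
sets, so $\dFl(S\cup S')=\dFl(S)*\dFl(S')$. In particular, if one vertex of
$S$ has arrows to all the others, then $\dFl(S)$ is a cone.
\end{remark}

\begin{notation}
The closed star and the link of a vertex $v$ in $\dFl(T)$ are denoted by
$\st(v)$ and $\lk(v)$. The reduced and unreduced suspensions of a pointed
CW complex are homotopy equivalent, and we write $\Sigma$ for both. The
mapping cone of $f$ is denoted by $C_f$. By convention, $P/\emptyset$ is
$P$ with a disjoint basepoint.
\end{notation}

\subsection{Blow-ups}

Blow-ups will play the role of mapping cylinders.

\begin{definition}[Blow-up]
A \emph{blow-up} of $T$ is a tournament $T'$ with a surjection
$\pi:T'\to T$ such that the fibers of $\pi$ are transitive and
$\pi^{-1}(x)\Rightarrow\pi^{-1}(y)$ whenever $x\to y$.
\end{definition}

\begin{lemma}
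\label{lemma:cylinder}
Let $Z$ be a finite simplicial complex and $f:Z\to\dFl(T)$ a simplicial
map. Then there is a blow-up $\pi:T'\to T$ such that $Z$ is a subcomplex of
$\dFl(T')$, the map $\pi:\dFl(T')\to\dFl(T)$ is a homotopy equivalence, and
$\pi|_Z=f$.
\end{lemma}
\begin{proof}
Let the fiber over $x\in T$ consist of $x$ and of all vertices of $Z$ that
$f$ sends to $x$, in any linear order. A cyclic triangle of $T'$ cannot
have two vertices in one fiber. Hence a set $\sigma\subseteq T'$ is
transitive if and only if $\pi(\sigma)$ is. In particular, all faces of $Z$
are transitive. Moreover, if $\sigma$ is transitive, then so is
$\sigma\cup\pi(\sigma)$. Therefore the straight-line homotopy from the
identity to $\pi$ is a deformation retraction of $\dFl(T')$ onto $\dFl(T)$.
\end{proof}

\section{\bf Desuspension}
\label{sec:desuspension}

In this section we show that each vertex of $T$ determines a desuspension
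of $\dFl(T)$.

\subsection{The space of mixed faces}

\begin{definition}[Mixed faces]
\label{def:P}
Fix $v\in T$ and put $A=\Out(v)$ and $B=\In(v)$. We set
\begin{equation}
P=\{(p,q)\in\dFl(A)\times\dFl(B)\mid
\supp p\cup\supp q\text{ is transitive}\}.
\end{equation}
This is a finite cell complex whose cells are products of two simplices. It
has two disjoint subcomplexes
\begin{align}
P_0&=\{(p,q)\in P\mid \supp q\Rightarrow\supp p\},\\
P_1&=\{(p,q)\in P\mid \supp p\Rightarrow\supp q\}.
\end{align}
\end{definition}

\begin{theorem}
\label{th:suspension}
For every tournament $T$ and every $v\in T$, there is a homotopy
equivalence
\begin{equation}
\dFl(T)\simeq\Sigma(P/P_0).
\end{equation}
\end{theorem}
\begin{proof}
The cyclic triangles through $v$ have the form $v\to a\to b\to v$ with
$a\in A$ and $b\in B$. Hence the faces of $\dFl(T)$ outside $\st(v)$ are
exactly the transitive sets $\alpha\cup\beta$, where $\alpha\subseteq A$
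and $\beta\subseteq B$, that contain an arrow from $\alpha$ to $\beta$. For
such a face both $\alpha$ and $\beta$ are non-empty. It follows that the
map
\begin{equation}
P\times[0,1]\longrightarrow\dFl(T),\qquad (p,q,t)\longmapsto(1-t)p+tq,
\end{equation}
sends $(P\setminus P_0)\times(0,1)$ bijectively onto the complement of
$\st(v)$, and sends all other points to $\st(v)$. We obtain a continuous
bijection of compact Hausdorff spaces from the reduced suspension
$\Sigma(P/P_0)$ to $\dFl(T)/\st(v)$. It is a homeomorphism. Since $\st(v)$
is a contractible subcomplex, the result follows.
\end{proof}

\begin{corollary}
\label{cor:cup}
For every subset $S\subseteq T$, the product of any two cohomology classes
of positive degree in $\dFl(S)$ is zero.
\end{corollary}

\subsection{The fundamental group}

Theorem \ref{th:suspension} explains Govc's theorem that the fundamental
group is free \cite{Gov20}. It also gives a short proof of the following
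more precise statement; compare \cite{BD87}.

\begin{proposition}
\label{prop:pi1}
The group $\pi_1(\dFl(T))$ is trivial or infinite cyclic.
\end{proposition}
\begin{proof}
The group $\pi_1(\Sigma(P/P_0))$ is free on the components of $P$ that do
not meet $P_0$. Let $(a,b)$ and $(a',b')$ be vertices of such components,
so that $a\to b$ and $a'\to b'$. By symmetry we may assume that $a=a'$ or
$a\to a'$. Then $\{a,a',b\}$ is transitive, so $(a',b)$ lies in the
component of $(a,b)$. In particular $(a',b)\notin P_0$, that is, $a'\to b$.
Hence $\{a',b,b'\}$ is transitive, and $(a',b')$ lies in the same
component.
\end{proof}

\section{\bf Realization}
\label{sec:realization}

In this section we construct tournaments with prescribed homotopy types.
The unwanted simplices are not removed. Instead, we arrange that all of
them lie in a single cone.

\subsection{Mapping cones}

\begin{definition}[Incidence extension]
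\label{def:extension}
Let $B$ be a tournament and $Z\subseteq\dFl(B)$ a subcomplex. Let $A$
consist of a new vertex $w$ and a new vertex $a_\sigma$ for each facet
$\sigma$ of $Z$, and let $v$ be one more new vertex. The tournament
$E(B,Z)$ on $B\cup A\cup\{v\}$ extends $B$ by the following arrows:
\begin{enumerate}
\item $B\Rightarrow\{v\}\Rightarrow A$;
\item $A$ is linearly ordered, with earliest vertex $w$;
\item $\{w\}\Rightarrow B$;
\item $\sigma\Rightarrow\{a_\sigma\}\Rightarrow B\setminus\sigma$ for each
facet $\sigma$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:extension}
If $i:Z\to\dFl(B)$ denotes the inclusion, then
\begin{equation}
\dFl(E(B,Z))\simeq\Sigma C_i.
\end{equation}
\end{proposition}
\begin{proof}
The complex $\dFl(E(B,Z))$ is the union of $\dFl(A\cup B)$ and $\st(v)$.
These are cones with apexes $w$ and $v$, and their intersection is
$\lk(v)$. Thus $\dFl(E(B,Z))\simeq\Sigma\,\lk(v)$, and it suffices to prove
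that $\lk(v)\simeq C_i$.

For $\beta\subseteq B$ put $A_\beta=\{a\in A\mid\beta\Rightarrow\{a\}\}$.
The faces of $\lk(v)$ are the sets $\alpha\cup\beta$ with
$\beta\subseteq B$ transitive and $\alpha\subseteq A_\beta$. By
construction, $A_\beta$ is non-empty exactly when $\beta$ is empty or a
face of $Z$. For a subcomplex $Z'\subseteq Z$, let $L(Z')\subseteq\lk(v)$
consist of those faces $\alpha\cup\beta$ for which $\beta$ is empty or a
face of $Z'$. Then
\begin{equation}
\label{eq:link}
\lk(v)=\dFl(B)\cup L(Z),\qquad \dFl(B)\cap L(Z)=Z.
\end{equation}

We claim that each $L(Z')$ is contractible. The complex $L(\emptyset)$ is
the full simplex on $A$. Suppose that $Z''$ is obtained from $Z'$ by adding
one face $\beta$. Then $L(Z'')$ is obtained from $L(Z')$ by gluing the
simplex $\beta*A_\beta$ along $\partial\beta*A_\beta$. The latter complex
is a cone, because $A_\beta\neq\emptyset$. So $L(Z'')\simeq L(Z')$, and the
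claim follows by induction.

By \eqref{eq:link}, the complex $\lk(v)$ is the homotopy pushout of
$\dFl(B)\leftarrow Z\to *$, which is $C_i$.
\end{proof}

\begin{theorem}
\label{th:cones}
Let $f:Z\to Y$ be a map of finite CW complexes. If $Y$ is a tournament
type, then so is $\Sigma C_f$.
\end{theorem}
\begin{proof}
By simplicial approximation, we may assume that $Z$ is a finite simplicial
complex, $Y=\dFl(T)$, and $f$ is simplicial. By Lemma
\ref{lemma:cylinder}, we may further assume that $f$ is the inclusion of a
subcomplex. Now Proposition \ref{prop:extension} applies.
\end{proof}

\begin{corollary}
\label{cor:double}
Let $Z$ be a non-empty simplicial complex with $k$ vertices and $m$ facets.
Then there is a tournament $T$ on $k+m+2$ vertices with
$\dFl(T)\simeq\Sigma^2Z$.
\end{corollary}
\begin{proof}
Take $T=E(B,Z)$, where $B$ is the vertex set of $Z$ with a linear order.
Then $\dFl(B)$ is a simplex, so $C_i\simeq\Sigma Z$.
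\end{proof}

\begin{example}
\label{ex:moore}
The directed flag complex of a cyclic triangle is $S^1$. Applying Theorem
\ref{th:cones} to a self-map of $S^1$ of degree $m\geq 2$, we see that the
Moore space $M(\ZZ/m,2)$ is a tournament type. It is not a double
suspension, since the second homology group of a double suspension is free.
\end{example}

\subsection{Regular tournaments}

Many of the computations in \cite{Gov20} concern regular tournaments. In
this subsection we show that, up to suspensions and retracts, these are as
complicated as arbitrary tournaments.

\begin{proposition}
\label{prop:regular}
For every tournament $T$ there is a regular tournament $R$ on $2|T|+13$
vertices such that $\Sigma^4\dFl(T)$ is a homotopy retract of $\dFl(R)$.
\end{proposition}
\begin{proof}
Take two new cyclic triangles
\begin{equation}
C:\ r_1\to r_2\to s\to r_1,\qquad C':\ r_3\to r_4\to t\to r_3,
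\end{equation}
and form $S=C\cup T\cup C'$ with $C\Rightarrow T\cup C'$ and
$T\Rightarrow C'$. By Remark \ref{rem:join},
\begin{equation}
\dFl(S)=S^1*\dFl(T)*S^1\simeq\Sigma^4\dFl(T).
\end{equation}

We use the usual doubling construction. The vertices of $R$ are those of
$S$, a copy $\bar x$ of each $x\in S$, and a vertex $\infty$. Each arrow
$x\to y$ of $S$ is completed to a directed cycle
$x\to y\to\bar x\to\bar y\to x$. We also put $\bar x\to x\to\infty\to\bar x$
for $x\in\{r_1,r_3\}$, and $x\to\bar x\to\infty\to x$ for all other
$x\in S$. The arrows of $R$ are partitioned into directed cycles, so $R$ is
regular.

Let $\rho=\{r_1,r_2,r_3,r_4\}$. To a vertex $z\notin\rho$ assign the word
whose $j$-th letter is $1$ if $z\to r_j$, and $0$ otherwise. For the
vertices outside $\rho\cup T$ these words are as follows, where $x\in T$:
\[
\begin{array}{c|c|c|c|c|c|c|c}
s&t&\bar x&\bar s&\bar t&\bar r_1,\bar r_2&\bar r_3,\bar r_4&\infty\\
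\hline
1011&0010&1100&0100&1101&1000&1110&0101
\end{array}
\]
Each word has a $1$ before a $0$, which gives a cyclic triangle
$z\to r_i\to r_j\to z$. Hence every face of $\dFl(R)$ containing $\rho$
lies in $S$.

Let $N\subseteq\dFl(R)$ be the subcomplex of faces not containing $\rho$,
and put $N_S=N\cap\dFl(S)$. We have shown that $\dFl(S)/N_S=\dFl(R)/N$. The
faces of $\dFl(S)$ not containing $\{r_1,r_2\}$ form a cone with apex $s$,
and those not containing $\{r_3,r_4\}$ form a cone with apex $t$. The
intersection of these cones is a cone, and their union is $N_S$. So $N_S$
is contractible, and the composite $\dFl(S)\to\dFl(R)\to\dFl(R)/N$ is a
homotopy equivalence.
\end{proof}

\section{\bf An obstruction to realization}
\label{sec:obstruction}

In this section we show that the desuspension $P/P_0$ cannot be an
arbitrary space. Cohomology is taken with coefficients in $\FF_2$. We
repeatedly use the following standard fact: if a space is covered by open
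sets $U_1,\dots,U_k$, and a class $y_i$ vanishes on $U_i$ for each $i$,
then $y_1\cdots y_k=0$.

\subsection{Absorbing sets}

\begin{definition}[Absorbing set]
A set $D\subseteq T$ is \emph{absorbing} if every vertex outside $D$ has an
arrow to some vertex of $D$. Thus $D$ fails to be absorbing exactly when
$D\Rightarrow\{u\}$ for some vertex $u$.
\end{definition}

We need the following form of the nerve theorem.

\begin{theorem}[{\cite[Th.~10.6]{Bjo95}}]
\label{th:nerve}
Let a finite simplicial complex be covered by finitely many subcomplexes,
such that every non-empty intersection of $j$ of them is
$(k-j+1)$-connected. Then the complex is $k$-connected if and only if the
nerve of the cover is $k$-connected.
\end{theorem}

The next lemma adapts a known criterion for clique complexes
\cite{Mes01,Kah09}.

\begin{lemma}
\label{lemma:absorbing}
Let $k\geq0$. If $T$ has no absorbing set with at most $2k+1$ vertices,
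then $\dFl(T)$ is $k$-connected.
\end{lemma}
\begin{proof}
We use induction on $k$. The case $k=0$ holds because any two vertices span
an edge. Let $k\geq1$, and put $S_u=\{u\}\cup\Out(u)$ for $u\in T$. The
complexes $\dFl(S_u)$ are cones. They cover $\dFl(T)$, since every face has
an earliest vertex.

Consider $S=S_{u_1}\cap\dots\cap S_{u_j}$, where $2\leq j\leq 2k+1$. Let
$D\subseteq S$ have at most $2k+1-j$ vertices. By assumption, there is a
vertex $u$ with $D\cup\{u_1,\dots,u_j\}\Rightarrow\{u\}$, and this vertex
belongs to $S$. Hence $S$ is non-empty and has no absorbing set with at
most $2k+1-j$ vertices. Since $2k+1-j\geq 2(k-j+1)+1$, the inductive
hypothesis shows that $\dFl(S)$ is $(k-j+1)$-connected for
$2\leq j\leq k+1$. For larger $j$ the hypothesis of Theorem \ref{th:nerve}
is automatic.

Finally, $k+2\leq 2k+1$, so any $k+2$ members of the cover intersect. The
nerve therefore contains the $(k+1)$-skeleton of the full simplex on its
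vertices, and it is $k$-connected.
\end{proof}

\subsection{Cup powers}

In this subsection we fix $v\in T$ and keep the notation of Definition
\ref{def:P}. For a probability vector $p$ and a set $S\subseteq T$, we
write $p(S)$ for the total weight that $p$ assigns to $S$.

\begin{lemma}
\label{lemma:compress}
The inclusion $P\setminus P_0\to P$ is homotopic to a map with values in
$P_1$.
\end{lemma}
\begin{proof}
Consider the continuous function
\begin{equation}
m=m(p,q)=\max_{\alpha\Rightarrow\beta}\ \min\{p(\alpha),q(\beta)\},
\end{equation}
where $\alpha\subseteq A$ and $\beta\subseteq B$. On $P\setminus P_0$ it
satisfies $0<m\leq 1$. We keep the earliest $m$ units of the mass of $p$
and the latest $m$ units of the mass of $q$. Explicitly, we put
\begin{align}
p'_a&=\min\{m,\,p(\In(a))+p_a\}-\min\{m,\,p(\In(a))\},\\
q'_b&=\min\{m,\,q(\Out(b))+q_b\}-\min\{m,\,q(\Out(b))\}.
\end{align}
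These non-negative vectors depend continuously on $(p,q)$, and their
supports are contained in those of $p$ and $q$. Since $\supp p$ and
$\supp q$ are linearly ordered, the sums $\sum_ap'_a$ and $\sum_bq'_b$
telescope to $m$. Hence $(p'/m,q'/m)$ lies in every closed cell containing
$(p,q)$, and the straight-line homotopy joins the inclusion to the map
$(p,q)\mapsto(p'/m,q'/m)$.

It remains to check that $\supp p'\Rightarrow\supp q'$. Choose
$\alpha\subseteq\supp p$ and $\beta\subseteq\supp q$ attaining the maximum.
Let $a_0$ be the latest vertex of $\alpha$, and let $b_0$ be the earliest
vertex of $\beta$. If $a\in\supp p$ is later than $a_0$, then
$p(\In(a))\geq p(\alpha)\geq m$, so $p'_a=0$. Similarly, $q'_b=0$ if
$b\in\supp q$ is earlier than $b_0$. As $a_0\to b_0$ and
$\supp p\cup\supp q$ is transitive, the claim follows.
\end{proof}

\begin{notation}
For a vertex $d\neq v$ we put
\begin{equation}
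A_d=A\cap(\{d\}\cup\In(d)),\qquad
R_d=\{(p,q)\in P_1\mid\supp p\subseteq A_d\}.
\end{equation}
\end{notation}

\begin{lemma}
\label{lemma:cube}
Let $z\in H^n(P)$, $n\geq1$, be a class that vanishes on $P_0$. Then $z^3$
vanishes on $R_d$ for every $d\neq v$.
\end{lemma}
\begin{proof}
Split $B$ into $B^-=B\cap\In(d)$ and $B^+=B\setminus B^-$. The space $R_d$
is covered by the two open sets $U^\pm=\{(p,q)\in R_d\mid q(B^\pm)>0\}$.
Moving $q$ linearly to its normalized restriction to $B^\pm$ gives a
deformation retraction of $U^\pm$ onto
\begin{equation}
Q^\pm=\{(p,q)\in R_d\mid\supp q\subseteq B^\pm\}.
\end{equation}
Let $(p,q)\in Q^\pm$ have supports $\alpha$ and $\beta$. Then
$\alpha\cup\beta\cup\{d\}$ is transitive. Indeed, in the case of $Q^+$ it
is ordered by listing $\alpha\setminus\{d\}$, then $d$, then
$\beta\setminus\{d\}$. In the case of $Q^-$ we have
$\alpha\Rightarrow\beta\Rightarrow\{d\}$, so $d\notin\alpha$, and the set
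is ordered by listing $\alpha$, then $\beta$, then $d$. We consider two
cases.

(1) Suppose that $d\in A$. A straight-line homotopy joins the inclusion
$Q^\pm\to P$ to the map $(p,q)\mapsto(d,q)$, which factors through the
subspace $\{d\}\times\dFl(B^\pm)$ of $P$. The subspace
$\{d\}\times\dFl(B^-)$ lies in $P_0$, so $z$ vanishes on $U^-$. By
Corollary \ref{cor:cup} applied to $B^+$, the class $z^2$ vanishes on
$U^+$. Hence $z^3$ vanishes on $R_d$.

(2) Suppose that $d\in B$. Then $A_d\Rightarrow\{d\}$, so
$\dFl(A_d)\times\{d\}\subseteq P$. Let $i:R_d\to P$ be the inclusion, and
define $g:R_d\to P$ by $g(p,q)=(p,d)$. Since $g$ factors through
$\dFl(A_d)$, Corollary \ref{cor:cup} gives $(g^*z)^2=0$. On each of $Q^+$
and $Q^-$, the maps $i$ and $g$ are joined by a straight-line homotopy. So
$i^*z+g^*z$ vanishes on $U^+$ and on $U^-$. Therefore
\begin{equation}
0=(i^*z+g^*z)^2=(i^*z)^2+(g^*z)^2=(i^*z)^2,
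\end{equation}
and already $z^2$ vanishes on $R_d$.
\end{proof}

\begin{proposition}
\label{prop:powers}
If $D$ is an absorbing set of $T$, then $x^{3|D|+1}=0$ for every
$x\in H^n(P,P_0)$ with $n\geq1$.
\end{proposition}
\begin{proof}
Let $z\in H^n(P)$ be the image of $x$. No vertex of $A$ is equal to $v$ or
has an arrow to $v$. Since $D$ is absorbing, the sets $A_d$ with
$d\in D\setminus\{v\}$ therefore cover $A$. Hence $P_1$ is covered by the
open sets
\begin{equation}
W_d=\{(p,q)\in P_1\mid p(A_d)>0\},\qquad d\in D\setminus\{v\}.
\end{equation}
Moving $p$ linearly to its normalized restriction to $A_d$ is a deformation
retraction of $W_d$ onto $R_d$. By Lemma \ref{lemma:cube}, the class
$z^{3|D|}$ vanishes on $P_1$. By Lemma \ref{lemma:compress}, it vanishes on
$P\setminus P_0$, so it lifts to $H^*(P,P\setminus P_0)$.

Choose an open neighborhood $N$ of $P_0$ that deformation retracts onto
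$P_0$. Then $x$ lifts to $H^n(P,N)$. The product of the two lifts lies in
$H^*(P,N\cup(P\setminus P_0))=0$, and its image in $H^*(P,P_0)$ is
$x\,z^{3|D|}=x^{3|D|+1}$.
\end{proof}

\subsection{Steenrod squares}

Cup products in $P/P_0$ are lost after suspension, but its iterated cup
squares are still recorded by Steenrod operations.

\begin{theorem}
\label{th:steenrod}
Let $T$ be a tournament, $n\geq1$ and $2^r\geq 6n+10$. Then
\begin{equation}
\label{eq:steenrod}
\Sq^{2^{r-1}n}\cdots\Sq^{4n}\,\Sq^{2n}\,\Sq^{n}\,y=0
\end{equation}
for every $y\in H^{n+1}(\dFl(T))$.
\end{theorem}
\begin{proof}
We may assume that $y\neq0$. Then $\dFl(T)$ is not $(n+1)$-connected, so by
Lemma \ref{lemma:absorbing} there is an absorbing set $D$ with
$|D|\leq 2n+3$. By Theorem \ref{th:suspension}, the class $y$ is the
suspension of a class $x\in H^n(P,P_0)$. Steenrod squares commute with
suspension, and $\Sq^k$ is the cup square in degree $k$. Hence the
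left-hand side of \eqref{eq:steenrod} is the suspension of $x^{2^r}$. This
class is zero by Proposition \ref{prop:powers}, because
$2^r\geq 6n+10\geq 3|D|+1$.
\end{proof}

\begin{corollary}
\label{cor:excluded}
Let $X$ be a CW complex with a class $x\in H^n(X)$, $n\geq1$, such that
$x^{2^r}\neq0$ for some $2^r\geq6n+10$. Then $\Sigma X$ is not a homotopy
retract of any tournament type. This applies to $\RP^m$ for $m\geq16$ and
to $\CP^m$ for $m\geq32$.
\end{corollary}
\begin{proof}
The relation \eqref{eq:steenrod} passes to homotopy retracts, and it fails
for the suspension of $x$.
\end{proof}

\section{\bf The realization problem}
\label{sec:main}

In this section we combine the constructions and the obstructions.

\subsection{The main result}

\begin{theorem}
\label{th:main}
Let $Y$ be a finite CW complex.
\begin{enumerate}
\item If $Y$ is a tournament type, then $Y$ is homotopy equivalent to a
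suspension.
\item The double suspension $\Sigma^2Y$ is always a tournament type.
\item If $Y$ is $n$-connected and $\dim Y\leq 3n-1$, where $n\geq 2$, then
$Y$ is a tournament type if and only if it is homotopy equivalent to a
suspension.
\end{enumerate}
Moreover, for every $n\geq 1$ there is an $n$-connected finite suspension
that is not a homotopy retract of any tournament type. For $n=1$ one can
take $\Sigma\RP^{16}$.
\end{theorem}
\begin{proof}
Statement (1) is Theorem \ref{th:suspension}. Statement (2) is Theorem
\ref{th:cones} for the map $Y\to *$.

Let us prove (3). By (1), we only need to realize $Y$ when
$Y\simeq\Sigma X$ for a CW complex $X$. Since $Y$ is $2$-connected, $X$ is
connected and $H_1(X;\ZZ)=0$. The plus construction
\cite[Prop.~4.40]{Hat02} makes $X$ simply connected without changing its
homology, and hence without changing the homotopy type of $\Sigma X$. The
groups $\tilde H_i(X;\ZZ)\cong\tilde H_{i+1}(Y;\ZZ)$ are finitely
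generated, they vanish unless $n\leq i\leq3n-2$, and the one in degree
$3n-2$ is free. By \cite[Prop.~4C.1]{Hat02}, we may therefore assume that
$X$ is finite and that all its cells other than the basepoint have
dimensions in $[n,3n-2]$. By Proposition \ref{prop:two-stage} in the
Appendix, $X\simeq C_f$ for a map of finite complexes $f:Z\to\Sigma^2W$.
Then $Y\simeq\Sigma C_f$ is a tournament type by (2) and Theorem
\ref{th:cones}.

For the last statement, choose $2^r\geq6n+10$, and let $X$ be the
$2^rn$-skeleton of a CW model of $K(\ZZ/2,n)$ of finite type. It is finite
and $(n-1)$-connected. The fundamental class of $K(\ZZ/2,n)$ is not
nilpotent, as one sees by pulling it back to the non-zero class in
$H^n(\RP^\infty;\FF_2)$. Restriction to $X$ is injective in degree $2^rn$.
Thus Corollary \ref{cor:excluded} applies to $X$.
\end{proof}

\begin{corollary}
\label{cor:stable}\
\begin{enumerate}
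\item Every finite spectrum is a shift of the suspension spectrum of a
tournament type. Up to a shift, it is also a retract of
$\Sigma^\infty\dFl(R)$ for a regular tournament $R$.
\item The rational homotopy types of simply connected tournament types are
exactly those of finite wedges of spheres of dimension at least $2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Statement (1) follows from Theorem \ref{th:main}(2) and Proposition
\ref{prop:regular}. For (2), a simply connected suspension is rationally a
wedge of spheres \cite[Th.~24.5]{FHT01}, and a wedge of spheres of
dimension at least $2$ is a double suspension.
\end{proof}

\begin{remark}
With $r$ chosen minimal, the $n$-connected suspension excluded in the proof
of Theorem \ref{th:main} has dimension $O(n^2)$. So the least dimension of
an $n$-connected finite suspension that is not a tournament type lies
between $3n$ and $O(n^2)$. We do not know its order of growth.
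\end{remark}

\section{\bf Appendix. Complexes of small dimension}

The statements below are classical in substance; see \cite{Gan65} for
results of this kind. We include proofs in order to keep track of
finiteness and of the range of dimensions.

\subsection{Mapping cones over double suspensions}

We say that a pointed CW complex \emph{has cells in $[a,b]$} if all its
cells other than the basepoint have dimensions in this interval.

\begin{lemma}
\label{lemma:desuspend}
Let $1\leq m\leq d\leq 2m-1$. A finite complex with cells in $[m,d]$ is
homotopy equivalent to the suspension of a finite complex with cells in
$[m-1,d-1]$.
\end{lemma}
\begin{proof}
For $m=1$ the complex is a wedge of circles. For $m\geq2$ we add one cell
at a time. Suppose that a cell of dimension $k+1\in[m,d]$ is attached to
$\Sigma W$, where $W$ has cells in $[m-1,d-1]$. The complex $W$ is
$(m-2)$-connected and $k\leq2m-2$. By the Freudenthal suspension theorem
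\cite[Cor.~4.24]{Hat02}, the attaching map is homotopic to $\Sigma\psi$ for
some $\psi:S^{k-1}\to W$. Hence the new complex is homotopy equivalent to
$\Sigma(W\cup_\psi e^k)$.
\end{proof}

\begin{proposition}
\label{prop:two-stage}
Let $n\geq2$, and let $X$ be a finite complex with cells in $[n,3n-2]$.
Then $X\simeq C_f$ for a map of finite complexes $f:Z\to\Sigma^2W$.
\end{proposition}
\begin{proof}
Applying Lemma \ref{lemma:desuspend} with $m=n$ and then with $m=n-1$, we
see that the $(2n-2)$-skeleton of $X$ is homotopy equivalent to $\Sigma^2W$
with $W$ finite. We attach the remaining cells one at a time. We claim that
each stage is homotopy equivalent to $C_f$ for some $f:Z\to\Sigma^2W$,
where $Z$ is finite and has cells in $[2n-2,3n-3]$. Initially $Z$ is a
point.

Given such an $f$, let $M$ be its mapping cylinder, so that
$C_f=M\cup_ZCZ$. Let $\varphi:S^k\to C_f$ be the next attaching map, where
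$2n-2\leq k\leq3n-3$. The pair $(M,Z)$ is $(n-1)$-connected, and the pair
$(CZ,Z)$ is $(2n-2)$-connected. By homotopy excision
\cite[Th.~4.23]{Hat02}, the map
\begin{equation}
\pi_{k-1}(Z)\cong\pi_k(CZ,Z)\longrightarrow\pi_k(C_f,M)
\end{equation}
is surjective. Hence the image of $\varphi$ in $\pi_k(C_f,M)$ is
represented by the cone $C\psi$ on a map $\psi:S^{k-1}\to Z$.

This relative class has zero boundary, so $\psi$ extends to a map
$h:D^k\to M$. The spheres $\varphi$ and $C\psi\cup h$ have the same image
in $\pi_k(C_f,M)$, so their difference comes from $\pi_k(M)$. After
changing $h$ by an element of $\pi_k(M)$, we may assume that
$\varphi\simeq C\psi\cup h$. Put $Z'=Z\cup_\psi e^k$, and use $h$ to extend
the inclusion $Z\to M$ to a map $f':Z'\to M\simeq\Sigma^2W$. Then $C_{f'}$
is obtained from $C_f$ by attaching a $(k+1)$-cell along $C\psi\cup h$.
This completes the induction.
\end{proof}

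\end{document}
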